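\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\csm}{c_{\text{\rm SM}}}
\newcommand{\integ}[3][X]{\int_{#3}\one(#2)\,d\mathfrak c_{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\title{Integration on modification systems without factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Aluffi's integral on the modification system
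of a variety is well defined. The proof uses neither the factorization
theorem for birational maps nor motivic integration. Two resolutions
are placed at the ends of a variety with a $\Gm$-action. Localization
gives a linear relation among the Chern classes of the fixed
components, and only the two ends occur in it with nonzero coefficient.
The formal properties of the integral and its relation with
Chern-Schwartz-MacPherson classes follow.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a direct proof of the main theorem of \cite{Al}. In
that paper Aluffi attaches a class $\integ{\cD}{\cS}$ to a divisor
$\cD$ and a constructible set $\cS$ living on the modifications of a
variety $X$. The class is given by an explicit formula on a log
resolution, and the theorem is that the choice of resolution does not
matter. The resulting integral is additive, obeys a change-of-variables
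formula, and computes Chern classes. The applications in \cite{Al},
such as stringy Chern classes and the comparison of Chern classes of
$K$-equivalent varieties, are drawn from these facts.

The proof in \cite{Al} has two parts. The factorization theorem of
\cite{AKMW} reduces the question to a blow-up with nonsingular center,
and that case is settled by a series of inductions on the components of
a normal crossing divisor. Borisov and Libgober \cite{BL} make the same
reduction for elliptic classes. The blow-up step has since been made
more conceptual: Waelder \cite{Wa} derives it from rigidity, and Han
and Liu \cite{HL} from circle localization on the deformation to the
normal cone. Both still rely on factorization to reach an arbitrary
modification. The other approach known to us, due to de~Fernex,
Lupercio, Nevins and Uribe \cite{dFLNU}, combines the change of
variables in motivic integration with MacPherson's natural
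transformation.

We treat the blow-up $W\to V$ of an arbitrary ideal in one step. A
resolution $M$ of the deformation to the normal cone carries a
$\Gm$-action, and $W$ and $V$ are two of its fixed components. We know
almost nothing about the others. However, the Chern classes of the
fixed components satisfy a linear relation whose coefficients are the
weights of a log anticanonical bundle (Proposition~\ref{balance}). The
invariance of the form $dz/z$ shows that this weight is $1$ on $W$,
$-1$ on $V$, and $0$ on every other component. The relation is then the
required equality. The argument occupies \S\S\ref{weights}
and~\ref{proof}, and its substantial inputs are resolution of
singularities and the localization formula. MacPherson's theorem enters
only in \S\ref{CSM}, where it is needed to state the result.

Several ingredients are borrowed. The variety $M$ is W{\l}odarczyk's
birational cobordism (\cite{Wl}, \cite[\S2]{AKMW}). Its construction is
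the opening step in the proof of the factorization theorem; we need
none of the later steps, which analyze the intermediate fixed
components and remove the singularities of the quotients. The idea of
localizing on a deformation to the normal cone appears, for a
nonsingular center, in \cite{HL}, which is the closest work we know.
Lemma~\ref{hattori} is a Chow group relative of Hattori's theorem
\cite{Ha} that the weights at isolated fixed points of a circle action
come in opposite pairs. Passing to the fixed loci of finite subgroups,
as we do in its proof, is a familiar device from rigidity theory
\cite{BT}. What we have not found elsewhere is the observation that
these ingredients make factorization unnecessary.

\section{The integral and the push-forward formula}\label{setup}

\subsection{}\label{tools}
The ground field is algebraically closed of characteristic~$0$. (The
conditional extension to positive characteristic allowed in \cite{Al}
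is covered in \S\ref{charp}.) Chow groups have rational coefficients,
and `snc' stands for simple normal crossings. For $Y$ nonsingular,
possibly disconnected or empty, put $\fc(Y)=c(TY)\cap[Y]$. We omit
push-forwards by closed embeddings. Let $T=\Gm$.

We use resolution of singularities in the following form.
\begin{itemize}
\item[(R)] {\em Let $T$ act, possibly trivially, on a variety $N$. Let
$U$ be a dense nonsingular invariant open subset, and $H$ an invariant
snc divisor on $U$. There is an equivariant composition of blow-ups
$M\to N$, an isomorphism over $U$, such that $M$ is nonsingular and
$H\cup(M\smallsetminus U)$ is an snc divisor.}
\end{itemize}
To obtain this, blow up $N\smallsetminus U$, resolve functorially
\cite[Theorem~3.36]{Ko}, and apply \cite[Theorem~1.1.3]{Te} to the
components of the union of $H$ with the complement of $U$. The last
step is also functorial and leaves the snc locus untouched.
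Functoriality gives equivariance, since the connected group $T$
preserves each component.

\subsection{}
A {\em pair\/} $(V,D)$ consists of a nonsingular variety $V$, an snc
divisor $E$ with irreducible components $E_j$, $j\in J$, and a
$\Qbb$-divisor $D=\sum m_jE_j$ with all $m_j>-1$. Zero multiplicities
are allowed. For $I\subset J$ put
\[
a_j=1+m_j,\qquad \eps_j=\frac1{a_j}-1,\qquad
a_I=\prod_{i\in I}a_i,\qquad \eps_I=\prod_{i\in I}\eps_i .
\]
Let $E_I=\bigcap_{i\in I}E_i$. The {\em strata\/} of $E$ are the sets
$E_I^\circ=E_I\smallsetminus\bigcup_{j\notin I}E_j$. For a union of
strata $S$, define
\begin{equation}\label{def}
\fc(V,D;S)=\sum_{E_I^\circ\subset S}\frac1{a_I}\,
c(TV(-\log E))\prod_{i\in I}E_i\cap[V]\ \in A_*V ,
\end{equation}
where $c(TV(-\log E))=c(TV)/\prod_j(1+E_j)$. For closed $S$ this is the
class of \cite[Definition~3.2]{Al}. When $S=V$ we drop it from the
notation. As noted in \cite[\S3.4]{Al}, adjunction then gives
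\begin{equation}\label{closed}
\fc(V,D)=c(TV)\prod_{j\in J}\Bigl(1+\eps_j\frac{E_j}{1+E_j}\Bigr)\cap[V]
=\sum_{I\subset J}\eps_I\,\fc(E_I).
\end{equation}
In particular, components of multiplicity $0$ do not affect $\fc(V,D)$.

\subsection{}\label{pushf}
Let $(V,D)$ be a pair, $n=\dim V$, and let $f:W\to V$ be proper and
birational, with $W$ nonsingular. Let $K_f$ be the divisor of the
Jacobian, and put
\[
D_W=f^*D+K_f .
\]
Assume that $f^{-1}(E)$ and the support of $K_f$ are contained in an
snc divisor $F$. The following standard fact shows that $(W,D_W)$ is a
pair, with snc divisor $F$.

\begin{lemma}\label{klt}
All multiplicities of $D_W$ are greater than $-1$.
\end{lemma}

\begin{proof}
Let $P$ be a prime divisor on $W$. Near a general point of $f(P)$,
choose coordinates $x_1,\dots,x_n$ such that $D=\sum m_i\dv(x_i)$ and
some $x_i$ vanishes on $f(P)$. (If no $E_j$ contains $f(P)$, then $D=0$
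near this point, and only the second condition needs to be arranged.)
The multiplicity of $P$ in $D_W$ is
\begin{equation}\label{mult}
\ord_P\Bigl(\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\Bigr)
+\sum_i(1+m_i)\ord_P(x_i).
\end{equation}
A wedge product of logarithmic derivatives has at most a simple pole
along $P$, and the sum on the right is positive.
\end{proof}

Everything rests on the next statement, which is proved in
\S\ref{proof}. It contains Theorem~3.7 and the compatibility asserted
in Claim~3.5 of \cite{Al}.

\begin{theorem}\label{key}
For every union $S$ of strata of $E$,
\[
f_*\,\fc(W,D_W;f^{-1}S)=\fc(V,D;S).
\]
\end{theorem}

\subsection{}
We recall the setting of \cite{Al}. The modification system $\cC_X$ of
a variety $X$ consists of the proper birational maps $\pi:V\to X$. Its
Chow group $A_*\cC_X$ is the inverse limit of the groups $A_*V$, and
the component of a class at $\pi$ is its {\em $\pi$-manifestation.\/} A
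divisor $\cD$, or a constructible subset $\cS$, of $\cC_X$ is given by
one on some $V$, and is identified with its inverse images.

For nonsingular $X$, $K_\pi$ is the divisor of the Jacobian. For
singular $X$, fix any notion of relative canonical divisor as in
\cite[\S3.2]{Al}. We only need that $K_\pi$ is a $\Qbb$-divisor on
sufficiently high nonsingular models, and that
$K_{\pi\circ f}=f^*K_\pi+K_f$ for maps $f$ between such models. Both
the $\Omega$ and the $\omega$ flavor of \cite{Al} qualify.

Say that $\pi$ {\em resolves\/} $\cD,\cS$ if these are represented on
$V$ by $D_\pi$ and $S$, where $(V,D_\pi+K_\pi)$ is a pair and $S$ is a
union of its strata. As in \cite{Al}, we consider only data admitting
such a $\pi$; this is the condition $m_j>-1$. By (R) and
Lemma~\ref{klt}, any finite set of modifications is then dominated by a
resolving one.

\begin{theorem}[Aluffi]\label{main}
There is a unique class $\integ{\cD}{\cS}\in A_*\cC_X$ whose
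manifestation at every resolving $\pi$ is $\fc(V,D_\pi+K_\pi;S)$. It
has the following properties.
\begin{enumerate}
\item It is additive over disjoint unions of constructible subsets.
\item Let $\rho:Y\to X$ be proper and birational, with
$K_{\rho\circ\pi}=\pi^*K_\rho+K_\pi$ on high nonsingular models (for
instance, $Y$ nonsingular). Then
\[
\integ{\cD}{\cS}=\integ[Y]{\cD+K_\rho}{\cS}.
\]
\item If $X$ is nonsingular and $\cS$ is represented by a nonsingular
closed subvariety $S\subset X$, then
$\bigl(\integ{0}{\cS}\bigr)_{id}=c(TS)\cap[S]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given two resolving maps, choose a nonsingular $W$ dominating both,
with an snc divisor $F$ containing the inverse images of both snc
divisors and the supports of both Jacobians. By Theorem~\ref{key}, the
class on $W$ pushes forward to the class on each of them. Hence the two
classes have the same image on any modification that both dominate.
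These images define the required element of the inverse limit, and
uniqueness is clear.

Property (1) is visible in \eqref{def}. In (2), the same pair computes
both sides. Property (3) is clear if $S=X$. Otherwise let $\pi$ be the
blow-up along $S$, with exceptional divisor $E$, and let $d$ be the
codimension of $S$. Then $K_\pi=(d-1)E$, and \eqref{def} gives
$\fc(E)/d$. Write $c(TE)=c(T_{E/S})\,\pi^*c(TS)$. Only the top Chern
class of $T_{E/S}$ survives the push-forward, and it has degree $d$ on
the fibers $\Pbb^{d-1}$. Thus $\pi_*\fc(E)=d\,\fc(S)$.
\end{proof}

\section{Weights at the fixed components}\label{weights}

\subsection{}
Let $T$ act on a nonsingular $M$, possibly disconnected, and let
$p:M\to V$ be a proper $T$-invariant map. The letter $Z$ ranges over
the connected components of the fixed locus $M^T$. Each $Z$ is
nonsingular, and $T$ acts on its normal bundle $N_Z$ with nonzero
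weights $w_1,\dots,w_d$. Their sum $\lambda(Z)$ is the weight of
$\det TM$ along $Z$.

Since $T$ acts trivially on $V$, the equivariant Chow group of $V$ is
$A_*V[t]$. The localization formula \cite[Theorem~2]{EG}, pushed
forward to $V$, says that for $\alpha\in A^T_*M$
\[
p_*\alpha=\sum_Z p_*\frac{\alpha|_Z}{c^T_{\rm top}(N_Z)}
\qquad\text{in } A_*V[t,t^{-1}].
\]

\begin{lemma}\label{hattori}
$\sum_Z\lambda(Z)\,p_*\fc(Z)=0$ in $A_*V$.
\end{lemma}

\begin{proof}
The equivariant Chern roots of $N_Z$ are $w_it+\xi_i$, where the
$\xi_i$ are the ordinary ones. Taking $\alpha=c^T(TM)\cap[M]$ gives
\[
p_*\alpha=\sum_Z p_*\Bigl(\prod_i\Bigl(1+\frac1{w_it+\xi_i}\Bigr)
\cap\fc(Z)\Bigr).
\]
The left side is a polynomial in $t$. So the coefficient of $t^{-1}$ on
the right vanishes:
\begin{equation}\label{recip}
\sum_Z\Bigl(\sum_i\frac1{w_i}\Bigr)p_*\fc(Z)=0 .
\end{equation}
For $r\ge1$, the fixed locus of the subgroup $\mu_r\subset T$ is
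closed, nonsingular and $T$-invariant. It has the same $T$-fixed
components as $M$, and its normal weights along $Z$ are the $w_i$
divisible by $r$. Applying \eqref{recip} to it, we get
\[
\sum_Z\Bigl(\sum_{i:\ r\mid w_i}\frac1{w_i}\Bigr)p_*\fc(Z)=0 .
\]
Define integers $\psi(r)$ recursively by $\sum_{r\mid w}\psi(r)=w^2$
for $w\ge1$. Multiply the last identity by $\psi(r)$ and sum over $r$;
only finitely many $r$ contribute. Each $1/w_i$ becomes
$w_i^2/w_i=w_i$.
\end{proof}

\subsection{}
Now let $(M,G)$ be a pair, $G=\sum_{j\in J}m_jG_j$, with each $G_j$
invariant. Let $u_j(Z)$ be the weight of $\cO(G_j)$ along $Z$, and
$J(Z)=\{j: Z\subset G_j\}$. The canonical section of $\cO(G_j)$ is
invariant, so $u_j(Z)=0$ for $j\notin J(Z)$. The set $Z\cap G_I$ is a
union of fixed components of $G_I$, hence nonsingular. Put
\[
\lambda_G(Z)=\lambda(Z)+\sum_j m_ju_j(Z),\qquad
\fc_G(Z)=\frac1{a_{J(Z)}}\sum_{I\subset J\smallsetminus J(Z)}
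\eps_I\,\fc(Z\cap G_I).
\]
Thus $\lambda_G(Z)$ is the weight along $Z$ of the $\Qbb$-line bundle
$\det TM\otimes\cO(G)$.

\begin{prop}\label{balance}
$\sum_Z\lambda_G(Z)\,p_*\fc_G(Z)=0$ in $A_*V$.
\end{prop}

\begin{proof}
By adjunction, $\det TG_I$ has weight
$\lambda(Z)-\sum_{i\in I}u_i(Z)$ along $Z\cap G_I$. Apply
Lemma~\ref{hattori} to each $G_I$, multiply by $\eps_I$, and add:
\[
\sum_Z\sum_{I\subset J}\eps_I\Bigl(\lambda(Z)-\sum_{i\in I}u_i(Z)\Bigr)
p_*\fc(Z\cap G_I)=0 .
\]
Fix $Z$ and split $I$ into $I'=I\cap J(Z)$ and
$I''=I\smallsetminus J(Z)$. The set $Z\cap G_I$ depends only on $I''$,
and the term in parentheses only on $I'$. Since $1+\eps_j=1/a_j$ and
$\eps_j=-m_j/a_j$,
\[
\sum_{I'\subset J(Z)}\eps_{I'}
\Bigl(\lambda(Z)-\sum_{i\in I'}u_i(Z)\Bigr)
=\frac{\lambda_G(Z)}{a_{J(Z)}} .
\]
Summing over $I''$ gives the statement.
\end{proof}

\section{Proof of the push-forward formula}\label{proof}

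\subsection{}\label{cob}
We return to the notation of \S\ref{pushf}. Assume first that $S=V$,
and that $f$ is the blow-up of a closed subscheme $B\subsetneq V$,
which may be singular and nonreduced.

Let $T$ act on $V\times\Pbb^1$ by scaling the coordinate $z$ of
$\Pbb^1$. Let $N$ be the blow-up of $V\times\Pbb^1$ along
$B\times\{0\}$, with projection $p:N\to V$. It has two evident
nonsingular invariant open subsets.

The first is $U_\infty=V\times(\Pbb^1\smallsetminus\{0\})$. It contains
the fixed divisor $V_\infty=V\times\{\infty\}$, whose normal weight is
$-1$.

For the second, let $\Spec A$ be an affine open subset of $V$, let
$\mathfrak b\subset A$ be the ideal of $B$, and let
$0\ne g\in\mathfrak b$. The charts of $W$ and $N$ corresponding to $g$
are
\[
\Spec A[\mathfrak b/g]\qquad\text{and}\qquad
\Spec A[\mathfrak b/g][y],\quad y=z/g .
\]
The union $U_0\subset N$ of the latter charts is therefore the total
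space of a line bundle $q:U_0\to W$, and $p=f\circ q$ on $U_0$. The
zero section $W_0\cong W$ is proper over $V$, hence closed in $N$. It
is a fixed divisor with normal weight $1$, disjoint from $V_\infty$.

Put $U=U_0\cup U_\infty$. Let $\omega$ be a nonzero rational $n$-form
on $V$, with divisor $K_V$. The rational form
$\Omega=p^*\omega\wedge dz/z$ is $T$-invariant. On $U$, and on any
nonsingular modification of $N$ that is an isomorphism over $U$, define
\begin{equation}\label{G}
G=\dv(\Omega)+p^*(D-K_V)+W_0+V_\infty .
\end{equation}
This invariant $\Qbb$-divisor does not depend on $\omega$. On
$U_\infty$ the divisor of $\Omega$ is $p^*K_V-V_\infty$. On $U_0$ we
have $\omega\wedge dg=0$, so $\Omega=p^*\omega\wedge dy/y$, with
divisor $p^*K_V+q^*K_f-W_0$. Hence
\begin{equation}\label{ends}
G|_{U_\infty}=p^*D,\qquad G|_{U_0}=q^*D_W .
\end{equation}
So the support $H$ of $G|_U$ is snc. Let $M\to N$ be given by (R), and
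write $p$ also for the proper map $M\to V$. The support of $G$ on $M$
lies in $H\cup(M\smallsetminus U)$, so it is snc.

Let $P$ be a component of $G$. Over $V\smallsetminus B$ we have $M=U$
and $G=p^*D$, so $p(P)\ne V$. Choose coordinates near a general point
of $p(P)$ as in the proof of Lemma~\ref{klt}, and take
$\omega=dx_1\wedge\dots\wedge dx_n$. The multiplicity of $P$ in $G$ is
then given by \eqref{mult}, with an extra factor $dz/z$ in the wedge
product. It exceeds $-1$ for the same reason as before. Thus $(M,G)$ is
a pair.

\subsection{}\label{concl}
Since $\Omega$ is invariant, \eqref{G} gives an isomorphism of
equivariant $\Qbb$-line bundles
\[
\det TM\otimes\cO(G)\cong\cO(W_0+V_\infty)\otimes p^*\cO(D-K_V).
\]
The second factor comes from $V$, so it has weight $0$ along every
fixed component. The divisors $W_0$ and $V_\infty$ are themselves fixed
components, and the other fixed components are disjoint from them.
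Therefore
\[
\lambda_G(W_0)=1,\qquad\lambda_G(V_\infty)=-1,\qquad
\lambda_G(Z)=0\ \text{ for every other }Z .
\]
By \eqref{ends} and \eqref{closed}, $\fc_G(W_0)=\fc(W,D_W)$ and
$\fc_G(V_\infty)=\fc(V,D)$. Proposition~\ref{balance} now reads
\begin{equation}\label{whole}
f_*\,\fc(W,D_W)-\fc(V,D)=0 .
\end{equation}

\subsection{}
Next let $f$ be any proper birational map. We use two standard facts:
$f$ is dominated by the blow-up $V'\to V$ of some closed subscheme $B$
\cite[Tag~081T]{St}, and a composition of blow-ups of varieties is a
blow-up \cite[Tag~080B]{St}. By the universal property, $V'$ is also
the blow-up of $W$ along $f^{-1}(B)$. Apply (R) to $V'$, with $H$ empty
and $U$ so small that it embeds in both $V\smallsetminus E$ and
$W\smallsetminus F$. We obtain $h:W'\to W$ such that $h$ and $f\circ h$
are both blow-ups, and the divisor
$D_{W'}=h^*D_W+K_h=(f\circ h)^*D+K_{f\circ h}$ has snc support. Using
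\eqref{whole} for these two maps,
\[
f_*\,\fc(W,D_W)=f_*h_*\,\fc(W',D_{W'})=\fc(V,D).
\]

\subsection{}\label{limit}
It remains to allow any $S$. For $L\subset J$ put
$E^L=\sum_{\ell\in L}E_\ell$. For rational $s>0$ we have proved that
\[
f_*\,\fc(W,D_W+sf^*E^L)=\fc(V,D+sE^L).
\]
By \eqref{def}, each side is a linear combination of finitely many
fixed classes, with coefficients depending on $s$. Let $s\to\infty$. On
the right, the coefficients of the strata contained in $E^L$ tend to
$0$, and the others are constant. The same happens on the left with
$f^{-1}(E^L)$. The limit is the asserted formula for
$S=V\smallsetminus E^L$.

Both sides of the formula are linear in the characteristic function
$\one_S$. The functions $\one_{V\smallsetminus E^L}$ span all functions
constant on strata, because
\[
\one_{E_I^\circ}=\prod_{i\in I}(1-\one_{V\smallsetminus E_i})
\prod_{j\notin I}\one_{V\smallsetminus E_j}.
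\]
This proves Theorem~\ref{key}, and with it Theorem~\ref{main}.\qed

\section{Comparison with Chern-Schwartz-MacPherson classes}\label{CSM}

\subsection{}
Constructible functions, here with rational values, push forward under
proper maps by taking Euler characteristics of fibers. MacPherson's
transformation $c_*$ (\cite{Ma}, \cite{Ke}) is a linear map from
constructible functions to Chow groups. It commutes with proper
push-forward and satisfies $c_*\one_Y=\fc(Y)$ for nonsingular $Y$. By
definition, $\csm(S)=c_*\one_S$.

For a pair $(V,D)$, let $\varphi_D$ be the function equal to $1/a_I$ on
$E_I^\circ$. Expanding
$\one_{E_I^\circ}=\prod_{i\in I}\one_{E_i}\prod_{j\notin I}(1-\one_{E_j})$
and using adjunction, we find
\[
c_*\one_{E_I^\circ}=c(TV)\prod_{i\in I}\frac{E_i}{1+E_i}
\prod_{j\notin I}\Bigl(1-\frac{E_j}{1+E_j}\Bigr)\cap[V].
\]
Comparing with \eqref{def},
\begin{equation}\label{cstar}
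\fc(V,D;S)=c_*(\one_S\,\varphi_D).
\end{equation}
If the closure of $S$ is complete, this class comes from a class on the
closure, of degree
\[
e(V,D;S)=\sum_{E_I^\circ\subset S}\frac{\chi(E_I^\circ)}{a_I}.
\]
In the situation of Theorem~\ref{key} we have, for every $S$,
\begin{equation}\label{euler}
e(W,D_W;f^{-1}S)=e(V,D;S).
\end{equation}
Indeed, by Nagata's compactification theorem and (R), $f$ extends to a
map of complete nonsingular varieties in which $E$ and $F$, together
with the complements of $V$ and $W$, form snc divisors. The inverse
image of $V$ is $W$, since $f$ is proper. Give multiplicity $0$ to the
components added to $E$, and take degrees in Theorem~\ref{key}.
Formulas of this type go back to Denef and Loeser \cite{DL}, who
obtained them by $p$-adic integration.

\subsection{}
For $x\in X$, let $\cS_x$ be the part of $\cS$ lying over $x$.
Following \cite[Definition~5.2]{Al}, let $I_X(\cD,\cS)(x)$ be the
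degree of $\integ{\cD}{\cS_x}$, that is, the number $e$ computed on a
modification resolving $\cD,\cS_x$. It is well defined by
\eqref{euler}. The following are Theorems~5.3 and~5.1 of \cite{Al}.

\begin{theorem}[Aluffi]
The function $I_X(\cD,\cS)$ is constructible, and
\[
\Bigl(\integ{\cD}{\cS}\Bigr)_{id}=c_*\,I_X(\cD,\cS).
\]
If $X$ is nonsingular and $\cS$ is represented by a constructible set
$S\subset X$, then $\bigl(\integ{0}{\cS}\bigr)_{id}=\csm(S)$.
\end{theorem}

\begin{proof}
Let $\pi:V\to X$ resolve $\cD,\cS$, and put $D=D_\pi+K_\pi$. By
\eqref{cstar}, the first assertion follows once we show that
$I_X(\cD,\cS)=\pi_*(\one_S\varphi_D)$.

Call a blow-up $f:W\to V$ {\em admissible\/} if its center $B$ is
nonsingular and has normal crossings with $E$. We claim that then
$f_*\varphi_{D_W}=\varphi_D$. This is clear off $B$. At $v\in B$, take
coordinates with $B=\{x_1=\dots=x_d=0\}$ and $D=\sum(a_i-1)\dv(x_i)$.
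The exceptional divisor has multiplicity $a_0-1$, where
$a_0=a_1+\dots+a_d$. On the fiber $\Pbb^{d-1}$, the function
$\varphi_{D_W}$ is constant along the orbits of the standard torus. The
only orbits with nonzero Euler characteristic are the $d$ coordinate
points, and the value at the $i$-th is $(a_i/a_0)\varphi_D(v)$. These
values add up to $\varphi_D(v)$, as claimed.

Fix $x\in X$. By principalization \cite[Theorem~3.21]{Ko}, some
composition $h:V'\to V$ of admissible blow-ups resolves $\cD,\cS_x$.
By the definition of $I_X$ and the claim,
\[
I_X(\cD,\cS)(x)=(\pi\circ h)_*(\one_{h^{-1}S}\,\varphi_{D_{V'}})(x)
=\pi_*(\one_S\,\varphi_D)(x).
\]

For the second assertion, $\cS_x$ is empty if $x\notin S$. If $x\in S$
it is represented by the point $x$, and blowing up $x$ gives
$I_X(0,\cS)(x)=\chi(\Pbb^{n-1})/n=1$, where $n=\dim X$. So
$I_X(0,\cS)=\one_S$.
\end{proof}

\section{Example: a nonsingular center}

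\subsection{}
For an admissible blow-up the cancellation in \S\ref{concl} can be seen
directly. Let $B$ be connected of codimension $d$, and let
$E_1,\dots,E_r$ be the components of $E$ containing it. Then $N$ is
already nonsingular, and we may take $M=N$. The divisor $G$ consists of
the proper transforms of the $E_j\times\Pbb^1$, with multiplicities
$m_j$, and the exceptional divisor, with multiplicity
$d-1+\sum_{i\le r}m_i$. Its support is snc.

There is exactly one further fixed component $Z$, a copy of $B$. Its
normal weights are $1$, in the direction normal to the exceptional
divisor, and $-1$ repeated $d$ times. Of the latter, $r$ belong to the
proper transforms of $E_1\times\Pbb^1,\dots,E_r\times\Pbb^1$. Hence
\[
\lambda_G(Z)=(1-d)+\Bigl(d-1+\sum_{i\le r}m_i\Bigr)-\sum_{i\le r}m_i=0 .
\]

\subsection{}\label{charp}
This case requires no resolution of singularities. All normal weights
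are $\pm1$, so Lemma~\ref{hattori} is just \eqref{recip}, and the
localization formula of \cite{EG} holds in every characteristic.
Together with \S\ref{limit}, our argument therefore proves the blow-up
formula \cite[Theorem~3.7]{Al} over any algebraically closed field.

In \cite{Al} the ground field may have positive characteristic,
provided that canonical resolution and the factorization theorem are
assumed to hold over it. Under those assumptions Theorem~\ref{key}
follows from the case just treated, by the reduction of
\cite[\S3.5]{Al}. Namely, after completing the varieties, use
admissible blow-ups of $V$ and $W$ to make the complement of a common
open subset, disjoint from $E$ and $F$, an snc divisor. Then factor the
birational map between the results. Each intermediate variety maps to
$V$ and carries a pair by Lemma~\ref{klt}, and each step is an
admissible blow-up or the inverse of one. So Theorem~\ref{main} holds
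in that setting as well.

\end{document}
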